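\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage[textwidth=440pt,textheight=650pt]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimB}{\dim_{\mathrm B}}
\newcommand{\dimA}{\dim_{\mathrm A}}
\newcommand{\dimAp}{\dim_{\mathrm A}^{\phi}}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

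\title[The threshold for typical self-similar sets]{The Assouad spectrum threshold for typical self-similar sets with overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the standard random fractals, the generalised Assouad spectrum passes from the quasi-Assouad to the Assouad dimension at the threshold function $\log|\log x|/|\log x|$. We show that overlaps produce the same threshold in deterministic sets. It is the threshold for almost every homogeneous self-similar set in the line that has similarity dimension less than one and is not strongly separated. This answers a question of Banaji, Rutar and Troscheit for almost all translations. The main step is to prove that the maximal number of overlapping cylinders of level $n$ grows only polynomially in $n$, and that the coding map is bounded-to-one. Both statements hold outside a set of parameters whose Hausdorff dimension we bound sharply. The best previous estimate on the number of overlaps was $e^{o(n)}$.
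\end{abstract}

\maketitle

\section{Introduction}

The Assouad dimension of a set is the least exponent that controls the number of $r$-balls needed to cover any one of its $R$-balls, for all scales $r<R$. It records the thickest part of the set, but not the scales at which that part can be seen. To recover this information, Fraser and Yu \cite{FY} proposed tying the two scales together. The relation $r=R^{1+\phi(R)}$ leads to the generalised Assouad spectrum $\dimAp$, developed by Garc\'ia, Hare and Mendivil \cite{GHM1}. When the quasi-Assouad and Assouad dimensions of a set differ, the basic problem is to find the \emph{threshold function} $\phi$ at which the spectrum moves from one to the other. We refer to \cite{Fraser} for background.

Two classical families of sets have such a gap. The first consists of random sets, and here the answer is known. The threshold
\[
 \psi(x)=\frac{\log|\log x|}{|\log x|}
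\]
was found for random complementary sets in \cite{GHM2}, and by Troscheit \cite{Tro} for Galton--Watson trees and random self-similar constructions. Banaji, Rutar and Troscheit \cite{BRT} later computed the entire transition for Galton--Watson trees. These results rest on independence and on separation conditions, and \cite{Tro} asks what happens when the latter are dropped.

The second family consists of self-similar sets with overlaps. By a theorem of Fraser, Henderson, Olson and Robinson \cite{FHOR}, a self-similar set in the line that fails the weak separation condition has Assouad dimension $1$. This is not rare: Peres, Simon and Solomyak \cite{PSS} showed that in natural families the Hausdorff measure vanishes, so that the open set condition fails, at almost every parameter for which the pieces intersect. The threshold is much less well understood here. Write $M_n$ for the largest number of distinct level $n$ cylinders that meet a ball of the same size.

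\begin{theorem}[Banaji, Rutar and Troscheit \cite{BRT}]\label{thm:BRT}
Let $F\subset\R$ be a homogeneous self-similar set with ratio $\lambda$. If $\log M_n=o(n\phi(\lambda^n))$, then $\dimAp F=\dimH F$. Further, there are explicit sets $F$ of this kind, with $\dimH F<1$, and $c>0$ such that $\dimAp F=1$ whenever $\phi\le c\psi$.
\end{theorem}

Those authors point out that they have no example for which the two bounds match. They ask whether the transition always takes place among the constant multiples of a single function, and whether this function is $(\log M_n)/n$.

The obstacle is the lack of upper bounds for $M_n$. Suppose that the similarity dimension is less than one. Shmerkin's theorem on $L^q$ dimensions \cite{Shm} gives $M_n=e^{o(n)}$ under Hochman's exponential separation condition \cite{Hoc}, and so for almost all translations. It gives no rate, and to our knowledge none was known even for almost all translations. Transversality arguments \cite{PSS,Rams} control the overlaps of most cylinders, whereas $M_n$ concerns the worst one. The related problem of counting the codings of a single point was studied recently by Simon and Xiao \cite{SX}. They show that under exponential separation the set of codings of each point has dimension zero, but may still be uncountable. They also show that parameters for which some point has infinitely many codings are dense among the overlapping parameters, and they bound the dimension of this set of parameters from below.

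In this article we prove that, for almost all translations of a homogeneous system, the number of codings is uniformly bounded and $M_n$ grows at most polynomially. The bound on the exceptional set matches the lower bound of Simon and Xiao. We also prove a polynomial lower bound for almost every overlapping parameter. It follows that the threshold is exactly $\psi$, and that both questions from \cite{BRT} have a positive answer almost everywhere.

The upper bound has two ingredients. An entropy argument shows that if many words overlap for a large set of parameters, then the attractor contains an approximate sumset $A+B$ with $\dim A+\dim B$ larger than the dimension of the attractor. A count of additive grids, based on a theorem of Corso and Shmerkin \cite{CS}, shows that there are no such sumsets.

\section{Definitions and Results}

Following \cite{BRT}, we call $\phi:(0,1)\to\R^+$ a \emph{dimension function} if, as $x$ decreases to $0$, the value $\phi(x)$ does not increase and $\phi(x)|\log x|$ increases to infinity. Inequalities between such functions are only required near $0$. Let $N_r(F)$ be the least number of balls of radius $r$ that cover $F$. The $\phi$-Assouad dimension of $F$ is
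\[
 \dimAp F=\limsup_{R\to0}\frac{\log\sup_{x\in F}N_{R^{1+\phi(R)}}(F\cap B(x,R))}{\phi(R)|\log R|}.
\]

Throughout we fix a set $D\subseteq\{0,1\}^d$ with $m\ge3$ elements and a ratio $0<\lambda<1/m$. For $t\in\R^d$, let $F_t$ be the attractor of the iterated function system
\[
 \{x\mapsto\lambda x+\langle t,e\rangle\;:\;e\in D\}.
\]
Its similarity dimension is $s=\log m/\log(1/\lambda)<1$. The main example is the standard basis $D$ of $\R^m$. It gives the family $\{x\mapsto\lambda x+t_i\}_{i=1}^m$ of \emph{all} systems of $m$ maps with linear part $\lambda$. (Two distinct maps with $\lambda<1/2$ never overlap, so $m\ge3$ is no restriction.) The choice $D=\{0,1\}^2$ gives the projections of a four-corner Cantor set.

For a finite or infinite word $w=w_0w_1\cdots$ with letters in $\R^d$, put
\[
 X(w)=\sum_i\lambda^iw_i,\qquad \pi_t(w)=\langle t,X(w)\rangle .
\]
Then $F_t=\pi_t(D^{\N})$, and $w\in D^{\N}$ is a \emph{coding} of $x$ if $\pi_t(w)=x$. The natural measure $\mu_t$ is the image under $\pi_t$ of the uniform Bernoulli measure. We measure overlaps by
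\[
 M_n(t)=\sup_{x\in\R}\#\{w\in D^n\;:\;|\pi_t(w)-x|\le\lambda^n\}.
\]
In the absence of exact overlaps this is comparable to the quantity in Theorem~\ref{thm:BRT}. Finally, $\cO$ denotes the set of $t$ for which the strong separation condition fails, that is, for which two first level cylinders of $F_t$ intersect.

\subsection{The threshold}
If $t\notin\cO$, then $F_t$ is Ahlfors regular and all the dimensions above equal $s$. For the remaining parameters we have the following dichotomy.

\begin{theorem}\label{thm:main}
For Lebesgue almost every $t\in\cO$ there are constants $0<c<C$ such that $n^c\le M_n(t)\le n^C$ for all large $n$, and the following hold for all dimension functions $\phi$.
\begin{enumerate}[(a)]
\item If $\phi\ge A\psi$ for some $A>0$, then $s\le\dimAp F_t\le s+C/A$. In particular, $\dimAp F_t=\dimH F_t=s$ if $\phi/\psi\to\infty$.
\item If $\phi\le c\psi$, then $\dimAp F_t=\dimA F_t=1$.
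\end{enumerate}
\end{theorem}

For example, consider the maps $x/4$, $x/4+u$ and $x/4+1$ with $1/6\le u\le1/3$. The attractor $F$ satisfies $F-F=[-4/3,4/3]\ni4u$, so the first two cylinders intersect. Since scaling $t$ only rescales $F_t$, the theorem shows that the threshold is $\psi$ for almost every such $u$.

\subsection{Overlaps and codings}
Theorem~\ref{thm:main} is a consequence of the next two results. The first is the principal result of this paper.

\begin{theorem}\label{thm:upper}
For all $t\in\R^d$ outside a set of Hausdorff dimension at most $d-1+s$, there is $C>0$ such that:
\begin{enumerate}[(a)]
\item every point of $F_t$ has at most $C$ codings;
\item $M_n(t)\le n^C$ for all $n\ge2$;
\item for all $x\in\R$ and $0<r<R<1/3$,
\[
 \mu_t(B(x,R))\le C|\log R|^CR^s\quad\text{and}\quad N_r(F_t\cap B(x,R))\le C|\log R|^C\Big(\frac Rr\Big)^s .
\]
\end{enumerate}
\end{theorem}

In the opposite direction we show that the logarithmic factors are needed.

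\begin{theorem}\label{thm:lower}
For Lebesgue almost every $t\in\cO$ there is $c>0$ with the following properties. For all large $n$ we have $M_n(t)\ge n^c$. For every small $R$ there is $x\in F_t$ such that each point of $[x,x+R]$ lies within $R|\log R|^{-c}$ of $F_t$.
\end{theorem}

We prove these theorems in Sections~\ref{sect:upper} and~\ref{sect:lower}, respectively.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t$ satisfy the conclusions of both theorems. The bound on $\mu_t$ gives $\dimH F_t=\dimB F_t=s$. Every ball centred in $F_t$ contains a cylinder of comparable size, so $\dimAp F_t\ge s$. Let $r=R^{1+\phi(R)}$. If $\phi\ge A\psi$, then $|\log R|^C\le(R/r)^{C/A}$ and (a) follows. If $\phi\le c\psi$, then $r\ge R|\log R|^{-c}$. The ball in Theorem~\ref{thm:lower} then has covering number comparable to $R/r$, which gives (b).
\end{proof}

\subsection{Consequences}
For the full family of translations, Simon and Xiao \cite[Theorem 1.7 and Remark 1.8]{SX} proved that the set of $t$ for which some point has infinitely many codings has dimension at least $m-1+\dimH F_{t'}$, for every $t'\in\cO$. So our bound on the exceptional set is sharp.

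\begin{corollary}
Consider the family $\{x\mapsto\lambda x+t_i\}_{i=1}^m$. Suppose that $\dimH F_{t'}=s$ for some $t'\in\cO$, as is the case when $\cO$ has positive measure. Then
\[
 \dimH\{t\in\R^m:\text{some point of $F_t$ has infinitely many codings}\}=m-1+s .
\]
\end{corollary}

Now take $D=\{0,1\}^2$ and $t=(1,-u)$. The set of parameters for which Theorem~\ref{thm:upper}(a) fails is a cone, so the corresponding set of $u$ has dimension at most $s$. We obtain a finiteness statement for intersections of Cantor sets, in a situation where \cite{Shm} gives dimension zero.

\begin{corollary}
Let $\Gamma$ be a central Cantor set of dimension less than $1/2$. For all $u$ outside a set of Hausdorff dimension at most $2\dimH\Gamma$,
\[
 \sup_{v\in\R}\#\big(\Gamma\cap(u\Gamma+v)\big)<\infty .
\]
\end{corollary}

We also return to the question of separation raised in \cite{Tro}. Give $D^{\N}$ the metric $\lambda^{|v\wedge w|}$, where $v\wedge w$ is the longest common prefix.

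\begin{corollary}\label{cor:subsets}
Let $t$ satisfy the conclusions of Theorem~\ref{thm:upper} and let $\phi/\psi\to\infty$. Then $\dimAp\pi_t(\Sigma)=\dimAp\Sigma$ for every non-empty $\Sigma\subseteq D^{\N}$.
\end{corollary}

\begin{proof}
The preimage of a small $\delta$-ball is covered by $|\log\delta|^{O(1)}$ balls of radius $\delta$. Apply this with $\delta=R$ for one inequality and with $\delta=r=R^{1+\phi(R)}$ for the other. As $\pi_t$ is Lipschitz, the maximal covering numbers of the two sets differ by a factor of at most $|\log R|^{O(1)}=(R/r)^{o(1)}$.
\end{proof}

In particular, $\Sigma$ may be a Galton--Watson or a one-variable random subtree. Above the threshold, the formulae of \cite{Tro} therefore hold for random subsystems of a typical system without any separation condition.

\begin{remark}
Exponential separation alone does not imply the conclusions of Theorem~\ref{thm:upper}. The maps $x/4$, $x/4+u$, $x/4+1$ with $u=\sum_{k\ge0}4^{-2^k}$ are exponentially separated, yet some point has uncountably many codings \cite[Proposition 1.5]{SX}. Our constants depend on $t$ and are not effective. Equality of the contraction ratios is used in an essential way in Proposition~\ref{prop:grids}, and we leave the case of unequal ratios open.
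\end{remark}

\section{Proofs for the upper bound}\label{sect:upper}

We write $f\lesssim g$ if $f\le Cg$ for a constant $C$ that does not depend on the scale. The logarithm to base $1/\lambda$ is denoted by $\lg$. Shannon entropy $H$ and mutual information $I$ are taken to this base, so that a random element of $D^n$ has entropy at most $sn$. The prefix of length $n$ of a word $w$ is $w|_n$. In any Euclidean space, $\cQ_n$ is the partition into dyadic cubes whose side length lies in $(\lambda^n/2,\lambda^n]$. These partitions are nested.

\subsection{Separated parameters}
Let $E=D-D\subseteq\{-1,0,1\}^d$ and $q=\#E$. Since $\lambda<1/3$, the constant $\kappa=1-2\lambda/(1-\lambda)$ is positive. If $v\neq w$ are words of equal length with letters in $\{-1,0,1\}^d$, then
\begin{equation}\label{eq:trans}
 \kappa\lambda^{|v\wedge w|}\le|X(v)-X(w)|\le3\sqrt d\,\lambda^{|v\wedge w|}.
\end{equation}
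For the lower bound, look at a coordinate in which the first differing letters differ. We call $t$ \emph{separated} if there is $\tau>0$ such that
\begin{equation}\label{eq:sep}
 |\pi_t(v)-\pi_t(w)|\ge\lambda^{\tau n}\quad\text{for all $n\ge1$ and all distinct }v,w\in E^n .
\end{equation}

\begin{lemma}\label{lem:sep}
The parameters that are not separated form a set of Hausdorff dimension at most $d-1$.
\end{lemma}

\begin{proof}
Fix $\tau>1$. By \eqref{eq:trans}, the inequality at level $n$ fails only on a union of $q^{2n}$ slabs of width $\lesssim\lambda^{(\tau-1)n}$. So the set where it fails for infinitely many $n$ has dimension at most $d-1+2\lg q/(\tau-1)$. Any other $t$ satisfies \eqref{eq:sep} with a larger exponent, unless it lies on one of the countably many hyperplanes $\pi_t(v)=\pi_t(w)$. Let $\tau\to\infty$.
\end{proof}

\subsection{The theorem of Corso and Shmerkin}
For a compactly supported probability measure $\nu$ and $k>1$, write
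\[
 S_n(\nu)=\sum_{Q\in\cQ_n}\nu(Q)^k,\qquad \dim_k\nu=\liminf_{n\to\infty}\frac{-\lg S_n(\nu)}{(k-1)n}.
\]
We need the case of \cite[Theorem 1.9]{CS} in which the driving system is a single point.

\begin{theorem}[Corso and Shmerkin]\label{thm:CS}
Let $\Delta$ be a finitely supported probability measure on $\R^N$, and let $\nu$ be the law of $\sum_{i\ge0}\lambda^i\xi_i$, where the $\xi_i$ are independent with law $\Delta$. Assume that:
\begin{enumerate}[(i)]
\item for some $\tau$ and infinitely many $n$, the sums $\sum_{i<n}\lambda^i\xi_i$ given by distinct elements of $(\supp\Delta)^n$ are at least $\lambda^{\tau n}$ apart;
\item $\dim_kP\nu>\dim_k\nu-1$ for every orthogonal projection $P$ onto a hyperplane.
\end{enumerate}
Then $S_n(\nu)^{1/n}\to\sum_\xi\Delta(\{\xi\})^k$.
\end{theorem}

\subsection{Additive grids}
Let $L\ge1$. A $k\times k$ matrix $(z_{ij})$ of words in $D^n$ is a \emph{grid} if there are real numbers $\alpha_i,\beta_j$ such that
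\[
 |\pi_t(z_{ij})-\alpha_i-\beta_j|\le L\lambda^n\quad\text{for all }i,j .
\]
Let $G_n(t,k,L)$ be the number of grids. Matrices with identical rows show that $G_n\ge m^{kn}$. We now show that this is close to the truth. The point is that hypothesis (ii), which is usually hard to verify, follows here from the symmetry between rows and columns.

\begin{proposition}\label{prop:grids}
Let $t$ be separated and let $k\ge3$ be an integer with $ks<k-1$. Then, for every $L$,
\[
 \limsup_{n\to\infty}G_n(t,k,L)^{1/n}\le2^dm^k .
\]
\end{proposition}

\begin{proof}
Let $\nu$ be the law on $\R^{k-1}$ of $(x_j-x_1)_{j=2}^k$, where $x_1,\dots,x_k$ are independent with law $\mu_t$. This measure has the form in Theorem~\ref{thm:CS}, with $\Delta$ the law of $(\langle t,e_j-e_1\rangle)_{j=2}^k$ for independent uniform $e_j\in D$. Two distinct sequences of atoms of $\Delta$ arise, in some coordinate, from distinct words over $E$. Hence \eqref{eq:sep} gives (i).

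We verify (ii). Let $\delta=\lambda^n$ and let $f$ be the density of the convolution of $\mu_t$ with the uniform distribution on $[0,\delta]$. For $y\in\R^k$ put
\[
 g(y)=\int_{\R}\prod_{j=1}^kf(a+y_j)\,da .
\]
This function is unchanged when a constant is added to all coordinates of $y$. Identify $\R^{k-1}$ with $W=\{y\in\R^k:y_1=0\}$. On $W$, the function $g$ is the density of $\nu$ convolved with a probability measure that has density $\lesssim\delta^{-(k-1)}$ and is supported within $O(\delta)$ of the origin. Also, $F_t$ is covered by $\lesssim\delta^{-s}$ intervals of length $\delta$. Therefore
\begin{equation}\label{eq:g}
 \int_Wg^k\lesssim\delta^{-(k-1)^2}S_n(\nu),\qquad \Leb_W(W\cap\supp g)\lesssim\delta^{k-1-ks}.
\end{equation}

Let $P$ be the orthogonal projection of $W$ along a unit vector $v\in W$. Choose $\Lambda$, independent of $n$, with $W\cap\supp g\subseteq B(0,\Lambda)$. Set $J=[-2\Lambda,2\Lambda]$ and $g_v(y)=\int_Jg(y+\sigma v)\,d\sigma$. If $|\langle y,v\rangle|\le\Lambda$, then $g_v(y)$ is the density at $Py$ of the projection of the smoothed measure. Jensen's inequality on the $O(\delta)$-neighbourhood of each cube gives
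\begin{equation}\label{eq:gv}
 \delta^{-(k-2)(k-1)}S_n(P\nu)\lesssim\int_Wg_v^k .
\end{equation}
We expand the last integral:
\begin{align*}
 \int_Wg_v^k&=\int_{J^k}\int_W\int_{\R^k}\prod_{i,j=1}^kf(a_i+y_j+\sigma_iv_j)\,da\,dy\,d\sigma\\
 &=\int_{J^k}\int_W\prod_{j=1}^kg(a+v_j\sigma)\,da\,d\sigma .
\end{align*}
For the second equality, replace $a_i$ by $a_i-a_1$ and $y_j$ by $y_j+a_1$. This measure preserving substitution makes $a$ range over $W$ and $y$ over $\R^k$, and we then integrate out $y$.

We have $v_1=0$, and we may assume that $v_2\ne0$. The image of Lebesgue measure on $J^k$ under $\sigma\mapsto v_2(\sigma_i-\sigma_1)_i\in W$ has bounded density. Thus
\[
 \int_{J^k}\int_W\big(g(a)g(a+v_2\sigma)\big)^{k/2}\,da\,d\sigma\lesssim\Big(\int_Wg^{k/2}\Big)^2\lesssim\delta^{k-1-ks}\int_Wg^k,
\]
by the Cauchy--Schwarz inequality and \eqref{eq:g}. Apply H\"older's inequality with exponent $k/2$ for the product of the factors $j=1,2$, and exponent $k$ for each other factor. We get
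\[
 \int_Wg_v^k\lesssim\delta^{\eta}\int_Wg^k,\qquad\text{where }\eta=\frac{2(k-1-ks)}k>0 .
\]
With \eqref{eq:g} and \eqref{eq:gv} this gives $S_n(P\nu)\lesssim\delta^{\eta-(k-1)}S_n(\nu)$. Hence $\dim_kP\nu\ge\dim_k\nu-1+\eta/(k-1)$, which proves (ii).

Next we estimate the limit in Theorem~\ref{thm:CS}. The map $\langle t,\cdot\rangle$ is injective on $E$. So $m^{k^2}\sum_\xi\Delta(\{\xi\})^k$ is the number of matrices $(e_{ij})\in D^{k\times k}$ for which $e_{ij}-e_{i1}$ does not depend on $i$. Each of the $d$ coordinates of such a matrix is a $0$--$1$ matrix of the form $(a_i+b_j)$. One of the vectors $a,b$ must be constant, since otherwise the entries would take at least three values. The matrix is therefore determined by its diagonal together with one binary choice for each coordinate. There are at most $2^dm^k$ possibilities, and so
\[
 \lim_{n\to\infty}S_n(\nu)^{1/n}\le2^dm^{k-k^2}.
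\]

Finally, choose a $k\times k$ matrix of independent uniform elements of $D^{\N}$. Its rows give $k$ independent samples from $\nu$. If the prefixes of length $n$ form a grid, these samples lie within $O(\lambda^n)$ of each other. Thus $m^{-k^2n}G_n\lesssim S_n(\nu)$, and the proposition follows.
\end{proof}

Since $M_n(t)^{k^2}\le G_n(t,k,1)$, letting $k\to\infty$ recovers Shmerkin's estimate
\begin{equation}\label{eq:subexp}
 \lg M_n(t)=o(n)\quad\text{for separated }t .
\end{equation}
We will use Proposition~\ref{prop:grids} in the following form, which says that $F_t$ contains no large sum of nearly independent variables. The random grid in the proof is taken from the standard entropy proof of Sidorenko's inequality for complete bipartite graphs; see \cite{Sze}.

\begin{lemma}\label{lem:sumset}
Let $t$ be separated, $L\ge1$ and $0<\eps<1$. There is an integer $k\ge d+1$ such that the following holds for all large $\ell$. If $A\in D^\ell$ and $B\in\lambda^\ell\Z$ are random variables such that $\pi_t(A)+B$ always lies within $L\lambda^\ell$ of $\pi_t(D^\ell)$, then
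\[
 H(A,B)\le(s+\eps)\ell+kI(A;B).
\]
\end{lemma}

\begin{proof}
Take $k>(d+1)/\eps$ with $ks<k-1$. Let $\mathbf B=(B_1,\dots,B_k)$ consist of conditionally independent copies of $B$ given $A$. Then let $\mathbf A=(A_1,\dots,A_k)$ consist of conditionally independent copies of $A$ given $\mathbf B$. Every pair $(A_i,B_j)$ has the law of $(A,B)$, and
\begin{align*}
 H(\mathbf A,\mathbf B)&=kH(A,\mathbf B)-(k-1)H(\mathbf B)\\
 &\ge kH(A)+k^2H(B\mid A)-k(k-1)H(B)\ \ge\ kH(A,B)-k^2I(A;B).
\end{align*}
To each value of $(\mathbf A,\mathbf B)$ we can assign a grid with $\alpha_i=\pi_t(A_i)$ and $\beta_j=B_j$. Given this grid and $A_1$, the first row leaves at most $2L+1$ values for each $B_j$. The first column then leaves at most $(L+1)M_\ell(t)$ values for each $A_i$. By Proposition~\ref{prop:grids} and \eqref{eq:subexp},
\[
 H(\mathbf A,\mathbf B)\le\lg G_\ell(t,k,L)+s\ell+o(\ell)\le(ks+d+1)\ell
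\]
for large $\ell$, uniformly in $A$ and $B$. Divide by $k$.
\end{proof}

\subsection{Parameters with many early branchings}
For $0<\theta<1$ define
\[
 P_n^\theta(t)=\sup_{x\in\R}\#\{w|_{\lfloor\theta n\rfloor}\;:\;w\in D^n,\ |\pi_t(w)-x|\le\lambda^n\}.
\]
This counts words that separate early and still overlap at level $n$.

\begin{proposition}\label{prop:branch}
Let $t_0$ be separated and $0<\eps<1$. There are $\theta\in(0,1)$, $C_0>0$ and an open neighbourhood $V$ of $t_0$ such that, for all large $n$, the set $\{t\in V:P_n^\theta(t)>C_0\}$ meets at most $\lambda^{-(d-1+s+9\eps)n}$ cubes of $\cQ_n$.
\end{proposition}

The idea is as follows. If two overlapping words separate at position $a$, then their letters near position $p$ must compensate for the digits of $t$ near position $p-a$. A single word cannot be correlated with $t$ at many different lags $a$. At a lag where it is not, we find a sum of nearly independent variables inside the attractor. The decomposition into blocks is in the spirit of local entropy averages \cite{HS}, and the search for nearly independent sums was suggested by Wu's work on exceptional projections \cite{Wu}.

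\begin{proof}
Let $b\ge1$ be an upper bound for $|\pi_t(w)|$ over all $|t-t_0|\le1$ and all words $w$ over $D$. Put $L=4b+6d+1$, and let $k$ be given by Lemma~\ref{lem:sumset} for $t_0$, $L$ and $\eps$. Put $\theta=\eps/k$ and $K=\lceil1/\theta\rceil$. Let $\ell$ be large in terms of all these constants, and set
\[
 V=B(t_0,\lambda^\ell),\qquad C_0=m^{K\ell},\qquad h=\lfloor\theta n\rfloor .
\]

\emph{Step 1: a random parameter.}
Suppose that $P_n^\theta(t)>C_0$, and consider the tree formed by the prefixes counted at a maximising $x$. Descend from the root, always moving to a child with the most leaves below it. The number of leaves drops only at branching vertices, and by a factor of at most $m$. So the path has more than $K\ell$ branching vertices. Keeping every $\ell$-th one, we find integers $0\le a_1<\dots<a_K<h$ with $a_{i+1}-a_i\ge\ell$, and words $z^0,\dots,z^K\in D^n$, such that
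\begin{equation}\label{eq:comb}
 |z^0\wedge z^i|=a_i,\qquad|\pi_t(z^0)-\pi_t(z^i)|\le2\lambda^n\qquad(1\le i\le K).
\end{equation}

Suppose the set in the proposition meets $N\ge1$ cubes, and pick one of its points in each. At least $Nn^{-K}$ of these points share the same $(a_1,\dots,a_K)$. Let $T$ be uniformly distributed on those points, and let $Z^0,\dots,Z^K$ be the associated words. Write $T_j$ for the cube of $\cQ_j$ that contains $T$. Then
\begin{equation}\label{eq:count}
 \lg N\le H(T_n)+K\lg n .
\end{equation}
From now on $p$ ranges over $h,h+\ell,\dots,n'-\ell$, where $n'$ is the element of $h+\ell\Z$ in $(n-\ell,n]$. There are at most $n/\ell$ such $p$. Write $Z=Z^0$, and let $A_p\in D^\ell$ be the block of $Z$ in positions $p,\dots,p+\ell-1$.

\emph{Step 2: choosing the lag.}
For fixed $p$, the function $j\mapsto H(A_p\mid Z|_p,T_j)$ is non-increasing with values in $[0,\ell]$. Its decrease over the interval $[p-a_i,p-a_i+\ell]$ equals $I(A_p;T_{p-a_i+\ell}\mid Z|_p,T_{p-a_i})$. These $K$ intervals have disjoint interiors, so the $K$ decreases add up to at most $\ell$. Sum over $p$ and choose the index $i$ with the smallest total. Put $a=a_i$ and $Z'=Z^i$, let $A'_p$ be the blocks of $Z'$, and define
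\[
 U_p=T_{p-a},\qquad\cF_p=(Z|_p,U_p),\qquad\cG_p=(Z|_p,U_p,Z'|_p).
\]
By the choice of $i$,
\begin{equation}\label{eq:lag}
 \sum_pI(A_p;U_{p+\ell}\mid\cF_p)\le n/K\le\theta n .
\end{equation}

\emph{Step 3: the additive relation.}
The vector $Y_p=\lambda^{-p}(X(Z|_p)-X(Z'|_p))$ is a function of $\cG_p$. Since $p>a$, \eqref{eq:trans} gives
\[
 \kappa\lambda^{a-p}\le|Y_p|\le3\sqrt d\,\lambda^{a-p}.
\]
Truncating the words in \eqref{eq:comb} to length $p+\ell$ and dividing by $\lambda^p$, we get
\[
 |\langle T,Y_p\rangle+\pi_T(A_p)-\pi_T(A'_p)|\le4b\lambda^\ell .
\]
In the first term we replace $T$ by the centre $c_p$ of $U_{p+\ell}$, and in the other two we replace it by $t_0$. Each of these two replacements causes an error of at most $3d\lambda^\ell$. Let $B_p$ be $\langle c_p,Y_p\rangle$ rounded down to $\lambda^\ell\Z$. Then $B_p$ is a function of $(\cG_p,U_{p+\ell})$, and
\begin{equation}\label{eq:relation}
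 |\pi_{t_0}(A_p)+B_p-\pi_{t_0}(A'_p)|\le L\lambda^\ell .
\end{equation}

We record two entropy bounds. First, $\cG_p$ and $\cF_{p+\ell}$ determine $A_p$ and $B_p$. By \eqref{eq:relation} and \eqref{eq:subexp},
\begin{equation}\label{eq:second}
 H(A'_p\mid\cG_p,\cF_{p+\ell})\le\lg\big((L+1)M_\ell(t_0)\big)\le\theta\ell .
\end{equation}
Second, $\cG_p$ and $B_p$ confine $c_p$ to the intersection of $U_p$ with a slab of width $\lambda^\ell/|Y_p|\le\kappa^{-1}\lambda^{p-a+\ell}$. This intersection meets $\lesssim\lambda^{-(d-1)\ell}$ cubes of $\cQ_{p-a+\ell}$, with a constant depending only on $d$ and $\lambda$. Hence
\begin{equation}\label{eq:slab}
 H(U_{p+\ell}\mid\cG_p,B_p)\le(d-1+\eps)\ell .
\end{equation}

\emph{Step 4: near independence.}
We show that \eqref{eq:lag} survives the additional conditioning on $Z'|_p$. By the data processing inequality and the chain rule,
\[
 I(A_p;B_p\mid\cG_p)\le I(A_p;U_{p+\ell}\mid\cG_p)\le I(A_p;U_{p+\ell}\mid\cF_p)+I(\cF_{p+\ell};Z'|_p\mid\cF_p).
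\]
Put $u_p=H(Z'|_p\mid\cF_p)$. The last term equals
\[
 u_p-H(Z'|_p\mid\cF_{p+\ell})=u_p-u_{p+\ell}+H(A'_p\mid\cG_p,\cF_{p+\ell}).
\]
The differences telescope, and $u_h\le h\le\theta n$. Using \eqref{eq:lag} and \eqref{eq:second}, we obtain
\begin{equation}\label{eq:indep}
 \sum_pI(A_p;B_p\mid\cG_p)\le3\theta n .
\end{equation}

\emph{Step 5: conclusion.}
By \eqref{eq:relation}, Lemma~\ref{lem:sumset} applies to the law of $(A_p,B_p)$ conditioned on any value of $\cG_p$. Together with \eqref{eq:second} and \eqref{eq:slab}, this gives
\begin{align*}
 H(\cG_{p+\ell}\mid\cG_p)&\le H(A_p,B_p\mid\cG_p)+H(U_{p+\ell}\mid\cG_p,B_p)+H(A'_p\mid\cG_p,\cF_{p+\ell})\\
 &\le(d-1+s+3\eps)\ell+kI(A_p;B_p\mid\cG_p).
\end{align*}
Summing over $p$ and using \eqref{eq:indep} and $k\theta=\eps$, we find that
\[
 H(\cG_{n'}\mid\cG_h)\le(d-1+s+6\eps)n .
\]
Counting possible values shows that $H(\cG_h)\le(d+2)\theta n+O(1)$ and $H(T_n\mid\cG_{n'})\le d\theta n+O(1)$. Since $(2d+2)\theta\le2\eps$, it follows that $H(T_n)\le(d-1+s+8\eps)n+O(1)$. Now \eqref{eq:count} completes the proof.
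\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}
Let $\mathcal X$ be the set of $t$ such that $\sup_nP_n^\theta(t)=\infty$ for every $\theta\in(0,1)$. Fix $\eps\in(0,1)$, and cover the separated parameters by countably many neighbourhoods $V$ from Proposition~\ref{prop:branch}. A point of $\mathcal X\cap V$ satisfies $P_n^\theta(t)>C_0$ for infinitely many $n$. Hence $\dimH(\mathcal X\cap V)\le d-1+s+9\eps$. Using Lemma~\ref{lem:sep} and letting $\eps\to0$, we get $\dimH\mathcal X\le d-1+s$.

Let $t\notin\mathcal X$, and choose $\theta$ and $C_1$ with $P_n^\theta(t)\le C_1$ for all $n$. Let $b$ bound $|\pi_t(w)|$ over all words $w$ over $D$. Every coding $w$ of a point $x$ satisfies $|\pi_t(w|_n)-x|\le b\lambda^n$. So the codings of $x$ have at most $(b+1)C_1$ distinct prefixes of length $\lfloor\theta n\rfloor$. Letting $n\to\infty$ proves (a).

For (b), group the words counted by $M_n(t)$ according to their prefix of length $\lfloor\theta n\rfloor$. After deleting this prefix and rescaling, we see that each group has at most $M_{n-\lfloor\theta n\rfloor}(t)$ members. Thus
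\[
 M_n(t)\le C_1M_{n-\lfloor\theta n\rfloor}(t).
\]
While $n\ge2/\theta$, the new index is at most $(1-\theta/2)n$. After $O(\log n)$ iterations the index is bounded, and (b) follows.

For (c), let $\lambda^{n+1}<R\le\lambda^n$. The ball $B(x,R)$ meets the cylinders of at most $(b+2)M_n(t)$ words of length $n$. Each word has mass $m^{-n}\lesssim R^s$, and each cylinder is covered by $\lesssim(R/r)^s$ balls of radius $r$. Apply (b). \qed

\section{Proofs for the lower bound}\label{sect:lower}

Note that $t\in\cO$ if and only if $\pi_t(v)=0$ for some $v\in E^{\N}$ with $v_0\ne0$. We first show that such a relation is almost always accompanied by many finite relations that are exponentially more accurate than their length requires. We then add these relations together.

\subsection{Overlaps force a large difference set}

\begin{lemma}\label{lem:null}
If $q\lambda\le1$, then $\cO$ has Lebesgue measure zero.
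\end{lemma}

\begin{proof}
The set $F_t-F_t=\pi_t(E^{\N})$ is null for almost every $t$. This is clear if $q\lambda<1$. If $q\lambda=1$, then by \eqref{eq:trans} the set $X(E^{\N})$ is a strongly separated self-similar set of dimension one. It has finite length and is purely unrectifiable \cite[\S5]{Hut}, so the Besicovitch--Federer projection theorem \cite[Theorem 18.1]{Mat} applies.

Fix a cube $Q_0\in\cQ_0$ and a large constant $C_1$. For $t\in Q_0$, let $\omega_n(t)$ be the measure of the $C_1\lambda^n$-neighbourhood of $F_t-F_t$, and let
\[
 k_n(t)=\#\{v\in E^n:v_0\ne0,\ |\pi_t(v)|\le C_1\lambda^n\}.
\]
Then $\omega_n\to0$ almost everywhere, and $\int_{Q_0}k_n\lesssim(q\lambda)^n\le1$ by \eqref{eq:trans}. So $k_n\omega_n\to0$ in measure.

Let $Q\in\cQ_n$ be a subcube of $Q_0$ and let $t'\in Q$. If $t\in\cO\cap Q$, then $-\lambda^{-n}\pi_t(v)$ lies in the $C_1\lambda^n$-neighbourhood of $F_{t'}-F_{t'}$, for some $v$ counted by $k_n(t')$. When $t$ is uniform in $Q$, the variable $\lambda^{-n}\pi_t(v)$ has uniformly bounded density, again by \eqref{eq:trans}. So the proportion of $Q$ occupied by $\cO$ is $\lesssim\min\{1,k_n(t')\omega_n(t')\}$. Integrating over $t'$ gives
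\[
 \Leb(\cO\cap Q_0)\lesssim\int_{Q_0}\min\{1,k_n\omega_n\}\to0 .\qedhere
\]
\end{proof}

We may therefore assume that $q\lambda>1$. Fix $\gamma\in(0,1)$ so small that $\rho=\lambda^{1+\gamma}$ satisfies $q\rho>1$. The next lemma is a discrete form of the Fourier analytic proof of Marstrand's projection theorem.

\begin{lemma}\label{lem:marstrand}
For almost every $t$, the measure of the $\rho^n$-neighbourhood of $\pi_t(E^n)$ is bounded away from zero, uniformly in $n$.
\end{lemma}

\begin{proof}
Let $\nu_n$ be the image under $\pi_t$ of the uniform measure on $E^n$, and let $t$ be a standard Gaussian vector. For $|\xi|\ge\lambda^{-n}$, \eqref{eq:trans} gives
\[
 \mathbb E|\widehat{\nu_n}(\xi)|^2=q^{-2n}\sum_{v,w\in E^n}e^{-\xi^2|X(v)-X(w)|^2/2}\le q^{-n}\Big(1+\sum_{i\ge1}q^ie^{-\kappa^2\lambda^{-2i}/2}\Big)\lesssim q^{-n}.
\]
Since $q\rho>1$, the quantity
\[
 \Theta(t)=\sum_{j\ge0}\int_{\lambda^{-j}\le|\xi|\le\rho^{-j-1}}|\widehat{\nu_j}(\xi)|^2\,d\xi
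\]
has finite expectation. For $j\le n$ the measure $\nu_j$ is a convolution factor of $\nu_n$, so $|\widehat{\nu_n}|\le|\widehat{\nu_j}|$. Partition $\R$ into intervals $J$ of length $\rho^n$. The usual estimate with the Fej\'er kernel gives
\[
 \sum_J\nu_n(J)^2\lesssim\rho^n\int_{|\xi|\le\rho^{-n}}|\widehat{\nu_n}(\xi)|^2\,d\xi\le\rho^n(2+\Theta(t)).
\]
By the Cauchy--Schwarz inequality, $\pi_t(E^n)$ meets $\gtrsim\rho^{-n}/(2+\Theta(t))$ of these intervals.
\end{proof}

\subsection{Accurate relations at many scales}
Put $n_j=4^j$, $\ell_j=3n_j/2$ and $\eta=\gamma/4$.

\begin{lemma}\label{lem:relations}
For almost every $t\in\cO$, the set of $j$ for which there is a non-zero word $u^j\in E^{\ell_j}$ with $|\pi_t(u^j)|\le\lambda^{(1+\eta)\ell_j}$ has positive lower density in $\N$.
\end{lemma}

\begin{proof}
Fix a cube $Q_0\in\cQ_0$, regarded as a probability space, and fix $\beta>0$. Let $\cO'$ be the set of $t\in\cO\cap Q_0$ for which all the measures in Lemma~\ref{lem:marstrand} are at least $\beta$. It suffices to treat almost every $t\in\cO'$. Let $b$ bound $|\pi_t(v)|$ for $t\in Q_0$ and all words $v$ over $E$. Let $i_0$ be a large constant and, for large $j$, put $\cP_j=\cQ_{n_j-i_0}$. Call $Q\in\cP_j$ \emph{active} if the concentric cube of half the side length meets $\cO'$.

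Let $Q$ be active, let $t'\in\cO'$ lie in that smaller cube, and write $n=n_j$. There is $v\in E^n$ with $v_0\ne0$ and $|\pi_{t'}(v)|\le b\lambda^n$. Consider the linear function $\sigma(t)=-\lambda^{-n}\pi_t(v)$. By \eqref{eq:trans}, its gradient has length comparable to $\lambda^{-n}$. Its level sets for values in $[-b-1,b+1]$ pass within $(2b+1)\lambda^n/\kappa$ of $t'$, while $Q$ contains the ball of radius $\lambda^{n-i_0}/8$ about $t'$. So, if $i_0$ is large enough and $t$ is uniform in $Q$, the density of $\sigma(t)$ is bounded below on $[-b-1,b+1]$, uniformly in $j$ and $Q$.

It follows that, for a proportion at least $c_1>0$ of the points $t\in Q$, there is $w\in E^{n/2}$ with $|\sigma(t)-\pi_{t'}(w)|\le\rho^{n/2}$. Since $|t-t'|\lesssim\lambda^n\le\rho^{n/2}$, such points satisfy
\[
 |\pi_t(vw)|=\lambda^n|\pi_t(w)-\sigma(t)|\lesssim\lambda^n\rho^{n/2}=\lambda^{(1+\gamma/3)\ell_j}.
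\]
Let $\Omega_j$ be the union of the cubes of $\cP_{j+1}$ that contain such a point, for some active $Q$. These cubes have diameter $\lesssim\lambda^{4n}$. So for large $j$, every $t\in\Omega_j$ admits a word $u^j$ as in the statement.

The set $\Omega_j$ is $\cP_{j+1}$-measurable, and $\mathbb P(\Omega_j\mid\cP_j)\ge c_1$ on active cubes. By the strong law for bounded martingale differences, the averages of $\mathbf 1_{\Omega_j}-\mathbb P(\Omega_j\mid\cP_j)$ tend to zero almost everywhere. By the same law, almost every $t$ lies in the concentric half-size cube of its $\cP_j$-cube for a set of $j$ of density $2^{-d}$. If $t\in\cO'$, its cube is active for each such $j$. Hence $\{j:t\in\Omega_j\}$ has lower density at least $2^{-d}c_1$ for almost every $t\in\cO'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
We build a dense piece of $F_t$ by adding many small displacements. This is a quantitative form of the construction in \cite{FHOR}; compare also the examples in \cite{BRT}.

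By Lemmas~\ref{lem:sep} and~\ref{lem:null}, we may assume that $t$ satisfies \eqref{eq:sep} and the conclusion of Lemma~\ref{lem:relations}. Since $E=-E$, we may take $\pi_t(u^j)>0$. Define integers $g_j$ by $\lambda^{g_j+1}<\pi_t(u^j)\le\lambda^{g_j}$. Then
\begin{equation}\label{eq:depth}
 (1+\eta)\ell_j-1<g_j\le\tau\ell_j .
\end{equation}

Let $n$ be large, and let $J$ be the largest integer with $\tau\ell_J\le n$, so that $J$ is comparable to $\log n$. For some $c_2>0$ independent of $n$, at least $c_2J$ of the indices from Lemma~\ref{lem:relations} lie in $[c_2J,J]$. We keep a fixed proportion of them, chosen so that consecutive lengths $\ell_j$ have ratio at least $2\tau/\eta$. Put $N=\lceil\lambda^{-2}\rceil$. After discarding fewer than $N$ more indices, we are left with a set $\mathcal J$ of $Nh$ indices, where $h$ is comparable to $\log n$. Assign to each $j\in\mathcal J$ a level $y_j\in\{0,\dots,h-1\}$, using every level $N$ times.

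Put $p_j=n+y_j-g_j$. Each $\ell_j$ is at least a fixed positive power of $n$, so \eqref{eq:depth} gives
\[
 [p_j,p_j+\ell_j)\subseteq[n-\tau\ell_j,\ n-\eta\ell_j/2).
\]
These intervals are pairwise disjoint and contained in $[0,n)$. Write $u^j=v^j-w^j$ letter by letter, with $v^j,w^j\in D^{\ell_j}$. Form an infinite word by placing either $v^j$ or $w^j$ on the $j$-th interval, and a fixed letter in all other positions. This shows that there is $x$ such that $F_t$ contains all the points
\begin{equation}\label{eq:sums}
 x+\sum_{j\in S}\delta_j\quad(S\subseteq\mathcal J),\qquad\text{where }\delta_j=\lambda^{p_j}\pi_t(u^j)\in(\lambda^{n+y_j+1},\lambda^{n+y_j}].
\end{equation}
The sum of all the $\delta_j$ lies between $\lambda^n$ and $2N\lambda^n$. The $2^{Nh}$ words have distinct prefixes of length $n$ and a common tail. Therefore $M_n(t)\ge2^{Nh}/N\ge n^c$ for a suitable $c>0$.

It remains to bound the gaps between the points \eqref{eq:sums}. Suppose a finite set $\Sigma\subset\R$ has gaps at most $r$, and $0\le\delta\le r+\operatorname{diam}\Sigma$. Then $\Sigma\cup(\Sigma+\delta)$ also has gaps at most $r$. Take $r=\lambda^{n+h-1}$ and introduce the $\delta_j$ in order of decreasing level. The terms of level $h-1$ are at most $r$. A term of level $y<h-1$ is at most $\lambda^{n+y}\le N\lambda^{n+y+2}$, which is less than the sum of the terms of level $y+1$. By induction, the points \eqref{eq:sums} have gaps at most $r$.

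Thus every point of $[x,x+\lambda^n]$ lies within $\lambda^{n+h-1}$ of $F_t$. Given a small $R$, choose $n$ with $\lambda^{n+1}<R\le\lambda^n$. Since $h$ is comparable to $\log|\log R|$, we have $\lambda^{n+h-1}\le R|\log R|^{-c}$ after decreasing $c$ if necessary. \qed

\end{document}
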